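\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\proclaim#1{\vskip0.6em\noindent{\bf #1}\ \begingroup\it}
\def\endproclaim{\endgroup\vskip0.6em\par}
\def\demo#1{\vskip0.5em\noindent{\bf #1.\ }}
\def\e{\epsilon}\def\d{\delta}\def\om{\omega}\def\Om{\Omega}\def\s{\sigma}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\R{\mathbb R}\def\T{\mathbb T}\def\E{\mathbb E}
\def\A{\mathcal A}\def\K{\mathcal K}\def\PT{\mathcal P(\mathbb T)}
\def\<{\langle}\def\>{\rangle}
\def\incss{\mathbb N^{\mathbb N}(\uparrow)}
\def\IPRWM{\text{\tt IPRWM}}\def\FS{\text{\tt FS}}\def\Hdim{\text{\tt H-dim}\,}

\begin{document}
\title{Eigenvalue groups characterize IP-rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for an increasing sequence of natural numbers to be an IP-rigidity sequence of a weakly mixing transformation. This happens precisely when all members of a family of eigenvalue groups, defined by quadratic forms, are uncountable. The same groups determine the IP-Dirichlet measures and the supremum of their dimensions. Examples show that no countable subfamily suffices, and that the single group considered by Aaronson, Hosseini and Lema\'nczyk can have full dimension for a super-lacunary sequence along which only the identity is IP-rigid.
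\end{abstract}
\subjclass[2020]{37A05, (37A30, 37A40, 43A46)}
\keywords{IP-rigidity, weak mixing, Dirichlet measure, eigenvalue group, Kazhdan set, Hausdorff measure.}
\maketitle

\section*{\S0 Introduction}

Write $\T=\R/\Z$, $\chi_n(t):=e^{2\pi int}$, and $\PT$ for the Borel probabilities on $\T$. For real $x$, let $\<x\>\in(-\frac12,\frac12]$ be its representative mod $1$, and put $\|x\|:=|\<x\>|$. Given $b$ in the set $\incss$ of strictly increasing sequences of natural numbers, put
$$x_k(t):=\<b_kt\>,\qquad x(t):=(x_k(t))_{k\ge1},\qquad b(F):=\sum_{k\in F}b_k\quad(F\subset\N\text{ finite}).$$
The set of the sums $b(F)$, $F\ne\emptyset$, is denoted by $\FS(b)$.

\subsection*{IP-rigidity}
An invertible probability preserving transformation $T$ is {\it IP-rigid along $b$} if $T^{b(F)}\to\text{\tt Id}$ as $\min F\to\infty$. A finite measure $\mu$ on $\T$ is {\it IP-Dirichlet along $b$} if
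$$D_m(\mu):=\sup_{F\subset[m,\infty)}\|\chi_{b(F)}-1\|_{L^2(\mu)}\xrightarrow[m\to\infty]{}0.$$
By the spectral theorem, $T$ is IP-rigid along $b$ if and only if its spectral type is IP-Dirichlet along $b$.

Let $\IPRWM$ be the class of sequences along which some weakly mixing transformation of a non-atomic standard probability space is IP-rigid. By Proposition 1.2 of [AHL],
\begin{equation}\tag{0.1}b\in\IPRWM\iff\text{some continuous $\mu\in\PT$ is IP-Dirichlet along $b$.}\end{equation}

The question of which sequences belong to $\IPRWM$ goes back to [BJLR]. In terms of the groups $G_p(b):=\{t\in\T:\sum_k\|b_kt\|^p<\infty\}$, Aaronson, Hosseini and Lema\'nczyk [AHL] showed that
\begin{equation}\tag{0.2}|G_1(b)|>\aleph_0\ \Longrightarrow\ b\in\IPRWM\ \Longrightarrow\ |G_2(b)|>\aleph_0.\end{equation}
The second implication is their main theorem. They reversed it for arithmetic and for Erd\H os--Taylor sequences, and showed that the first one cannot be reversed. Grivaux [G] found an elementary proof of the second implication, enlarged the known part of $\IPRWM$ by means of Riesz products, and constructed $b\notin\IPRWM$ with $G_2(b)$ uncountable. Thus neither condition in (0.2) describes $\IPRWM$, and we know of no earlier condition of this kind which does.

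\subsection*{Quadratic forms}
If $B$ is a real positive semidefinite matrix indexed by a finite set $I\subset\N$, define a seminorm on real sequences by
$$|x|_B:=\Big(\sum_{k,l\in I}B_{kl}x_kx_l\Big)^{1/2}.$$
If the diagonal entries of $B$ are at most $M$, then $|x|_B\le\sqrt M\sum_{k\in I}|x_k|$.

Let $\A$ be the collection of positive semidefinite, block diagonal matrices $A=\bigoplus_{j\ge1}A_j$ with bounded entries. The blocks $A_j$ are indexed by finite intervals $I_1<I_2<\cdots$ which partition $\N$ and may depend on $A$. When we specify blocks which do not cover $\N$, the other entries are zero. For $A\in\A$ put
$$G_A(b):=\Big\{t\in G_2(b):\ \sum_{j\ge1}|x(t)|_{A_j}^2<\infty\Big\}.$$
This is a Borel subgroup of $\T$, because $x_k(s\pm t)=x_k(s)\pm x_k(t)$ for large $k$ when $s,t\in G_2(b)$. We have $G_1(b)\subset G_A(b)\subset G_2(b)$, and the identity matrix gives $G_2(b)$.

\subsection*{Eigenvalue groups}
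Let $\tau$ be the odometer (addition of $1$ with carry) on $\Om:=\{0,1\}^\N$, and let $\varphi(\om):=\sum_k((\tau\om)_k-\om_k)b_k$ be the dyadic cocycle of $b$. A {\it block measure} is a non-atomic product $P=\prod_jP_j$, where $P_j$ is a probability of full support on $\{0,1\}^{I_j}$ and the $I_j$ are as above.

Off a countable set, the $\tau$-orbits are the tail equivalence classes, so $\tau$ is non-singular and ergodic for $P$. The Mackey range $\mathfrak T_P$ of $(\Om,P,\tau,\varphi)$ has eigenvalue group
$$e(\mathfrak T_P)=\{t\in\T:\ \exists\ 0\ne f\in L^\infty(P),\ f\circ\tau=e^{2\pi it\varphi}f\ \text{ a.e.}\}.$$
The proof of (0.2) in [AHL] uses the symmetric Bernoulli measure, for which this group is $G_2(b)$. We obtain a converse by allowing $P$ to vary.

\subsection*{Results}

\proclaim{Theorem 1} For $b\in\incss$ and $\mu\in\PT$, the following are equivalent.
\begin{itemize}
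\item[\rm(a)] $\mu$ is IP-Dirichlet along $b$.
\item[\rm(b)] $\mu(e(\mathfrak T_P))=1$ for every block measure $P$.
\item[\rm(c)] $\mu(G_A(b))=1$ for every $A\in\A$.
\end{itemize}
\endproclaim

A set $Q\subset\Z$ is {\it Kazhdan} if, for some $\e>0$, every $\mu\in\PT$ with $\sup_{n\in Q}|\widehat\mu(n)-1|<\e$ has an atom at $0$ (see \S1.1 of [BGM]). Our main result is the following.

\proclaim{Theorem 2} Let $b\in\incss$ and $g:=\gcd\{b_k:k\ge1\}$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $b\in\IPRWM$.
\item[\rm(b)] $|e(\mathfrak T_P)|>\aleph_0$ for every block measure $P$.
\item[\rm(c)] $|G_A(b)|>\aleph_0$ for every $A\in\A$.
\item[\rm(d)] For each $\e>0$ there is $\d>0$ such that, for all $n$ and all unit vectors $v_1,\dots,v_n$ in a real Hilbert space, some $t\in\T$ satisfies
$$\|gt\|\ge\d\quad\text{and}\quad\Big|\sum_{k=1}^n\<b_kt\>v_k\Big|<\e.$$
\item[\rm(e)] $\FS(b/g)$ is not a Kazhdan set.
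\end{itemize}
If these conditions fail, then $G_A(b)=G_1(b)$ for some $A\in\A$.
\endproclaim

The converse direction does not follow from Theorem 1. The groups $G_A(b)$ can all be uncountable while their intersection, which is $G_1(b)$, is trivial. Condition (e) should be compared with the work of Badea, Grivaux and Matheron [BGM]. They proved that rigidity sequences are non-Kazhdan, and that the converse is false. For IP-rigidity and finite sum sets, the converse holds.

There is also a quantitative version. A {\it gauge} is a continuous increasing function $h$ on $[0,1]$ with $h(0)=0$, and $\mathcal H^h$ is its Hausdorff measure. Call $\mu\in\PT$ an {\it $h$-measure} if $\mu(J)\le Ch(|J|)$ for some $C$ and all arcs $J$. Let $\Delta(b)$ be the supremum of $0$ and those $\alpha>0$ for which some $r^\alpha$-measure is IP-Dirichlet along $b$.

\proclaim{Theorem 3} Let $b\in\incss$ and let $h$ be a gauge. Some $h$-measure is IP-Dirichlet along $b$ if and only if $\mathcal H^h(G_A(b))>0$ for every $A\in\A$. Moreover,
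$$\Delta(b)=\min_{A\in\A}\Hdim G_A(b).$$
\endproclaim

The remaining results rule out the natural simplifications of Theorem 2. In the first two, $h$ is any gauge with $h(r)/r\to\infty$ as $r\to0$. Taking $h(r)=r\log(e/r)$ gives sets of dimension one.

\proclaim{Proposition 4} Suppose that $\lambda_n\ge1$ and $\sum_n\lambda_n^{-2}=\infty$. There is $b\in\incss$ with $b_{n+1}>\lambda_nb_n$ for all $n$ and $\mathcal H^h(G_2(b))>0$, along which only the identity is IP-rigid.
\endproclaim

Grivaux's example is not lacunary, and an odometer is IP-rigid along it. Both hypotheses of Proposition 4 are sharp: $G_2(b)$ is always Lebesgue null, and $\sum_n(b_n/b_{n+1})^2<\infty$ implies $b\in\IPRWM$ by Proposition 3.2 of [AHL].

\proclaim{Proposition 5} Let $X$ be a linear space with $\ell^1\subsetneq X\subset c_0$. There is $b\in\incss$ with $\mathcal H^h(\{t:x(t)\in X\})>0$ along which only the identity is IP-rigid. Consequently, $\A$ cannot be replaced in Theorem 2 by a countable subfamily independent of $b$.
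\endproclaim

Membership of $\IPRWM$ passes from $b$ to the sums of $b$ over successive finite sets. One might therefore hope to obtain a sufficient condition by applying (0.2) to all such sequences of sums. This also fails.

\proclaim{Proposition 6} There is $b\in\incss\setminus\IPRWM$ such that
$$\Big\{t\in G_2(b):\ \sum_l\|b(F_l)t\|^2<\infty\Big\}$$
is uncountable for every sequence $(F_l)$ of pairwise disjoint finite subsets of $\N$.
\endproclaim

\subsection*{Organization of the paper}
Two lemmas on IP-Dirichlet measures are proved in \S1. In \S2 we compare the groups $G_A(b)$ with the groups $e(\mathfrak T_P)$ and deduce Theorem 1. The examples, which use Theorem 1, occupy \S3. Theorem 2 is proved in \S4, and Theorem 3 in \S5.

\section*{\S1 IP-Dirichlet measures}

The first lemma is a quantitative form of the criterion for an IP-rigid factor recalled in \S0 of [AHL]. Its proof is the minimal norm argument of Alaoglu and Birkhoff.

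\proclaim{Lemma 1.1} For each $\mu\in\PT$ there is a Borel set $E$ such that $\mu|_E$ is IP-Dirichlet along $b$ and $\mu(E)\ge1-\frac12D_m(\mu)^2$ for every $m$.
\endproclaim
\demo{Proof} Let $C_m$ be the closed convex hull in $L^2(\mu)$ of the functions $\chi_{b(F)}$ with $F\subset[m,\infty)$, the empty set included. Put $C:=\bigcap_mC_m$. This is a closed convex set containing $1$, and its members are bounded by $1$.

The set $C$ is closed under multiplication. Indeed, let $f,u\in C$ and $m\ge1$. Approximate $f$ by a convex combination $f'$ of characters $\chi_{b(F)}$ with $F\subset[m,n]$. Since $u\in C_{n+1}$, we have $f'u\in C_m$, and hence $fu\in C_m$.

Let $p$ be the unique element of least norm in $C$. For $u\in C$ we have $\|up\|_2\le\|p\|_2$, so $up=p$. Therefore $p=1_E$ for some $E$, and each $u\in C$ equals $1$ a.e.\ on $E$.

If $\min F_i\to\infty$, all weak cluster points of $\chi_{b(F_i)}$ lie in $C$. Thus $\int_E\chi_{b(F_i)}\,d\mu\to\mu(E)$, and $\mu|_E$ is IP-Dirichlet. Finally, $p\in C_m$ gives
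$$\mu(E)\ge\inf_{F\subset[m,\infty)}\operatorname{Re}\int\chi_{b(F)}\,d\mu=1-\tfrac12D_m(\mu)^2.\qed$$

\proclaim{Lemma 1.2} Let $\K\subset\PT$ be convex and weak$^*$ compact, and suppose that $D_m(\mu)>2\pi\e$ for every $\mu\in\K$. There is a positive semidefinite matrix $B$, indexed by an interval $[m,n]$ and with diagonal entries at most $1$, such that
$$\int|x(t)|_B^2\,d\mu(t)>\e^2\qquad\forall\ \mu\in\K.$$
\endproclaim
\demo{Proof} We may assume $\K\ne\emptyset$. The functions $\psi_F(\mu):=\int|\chi_{b(F)}-1|^2d\mu$ are affine and continuous. By compactness there are $F_1,\dots,F_r\subset[m,n]$, for some $n$, with $\max_i\psi_{F_i}>4\pi^2\e^2$ on $\K$.

The image of $\K$ under $(\psi_{F_1},\dots,\psi_{F_r})$ is compact, convex and disjoint from $(-\infty,4\pi^2\e^2]^r$. Strict separation gives a probability vector $(p_i)$ with $\sum_ip_i\psi_{F_i}>4\pi^2\e^2$ on $\K$. Since
$$|\chi_{b(F)}(t)-1|\le2\pi\Big|\sum_{k\in F}x_k(t)\Big|,$$
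the matrix $B_{kl}:=\sum_ip_i1_{F_i}(k)1_{F_i}(l)$ is as required.\qed

\section*{\S2 Eigenvalue groups and quadratic forms}

For a probability $P$ on $\{0,1\}^I$ with $I$ finite, write
$$\widehat P(x):=\sum_\om P(\om)\exp\Big(2\pi i\sum_{k\in I}\om_kx_k\Big).$$

\subsection*{A rounding lemma}
The next lemma is a version mod $1$ of the little Grothendieck inequality. It is in the spirit of the theorems of Maurey [M] and \O rno [O] on series which converge unconditionally in measure. We give a direct proof.

\proclaim{Lemma 2.1} There is an absolute constant $c>0$ with the following property. If $A$ is a positive semidefinite matrix on a finite set $I\neq\emptyset$ with diagonal entries at most $1$, then there is a probability $P$ of full support on $\{0,1\}^I$, with all atoms at most $\frac34$, such that
$$1-|\widehat P(x)|\ge c\min\Big(1,\ |x|_A^2+\sum_{k\in I}x_k^2\Big)\qquad\forall\ x\in[-\tfrac12,\tfrac12]^I.$$
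\endproclaim
\demo{Proof} We first replace a Gaussian vector by a bounded one. Fix $K$ so that $\E(|Z|-K)_+^2\le\frac1{100}$ for all centered Gaussian variables $Z$ of variance at most $2$.

Let $\mathcal C$ be the compact convex set of positive semidefinite matrices on $I$ with diagonal entries at most $2$. For $B\in\mathcal C$, let $Z$ be a centered Gaussian vector with covariance $B$, and write
$$Z=Y+W,\qquad Y_k:=\max(-K,\min(Z_k,K)).$$
The matrix $R(B):=(\E W_kW_l)_{k,l}$ is positive semidefinite. It is continuous in $B$, as one sees by writing $Z$ as $B^{1/2}$ applied to a standard Gaussian vector.

Thus $B\mapsto A+100R(B)$ maps $\mathcal C$ continuously to itself. By Brouwer's theorem it has a fixed point $B$, which we use from now on. As quadratic forms, $A\le B$ and $R(B)\le B/100$.

Fix $x$ and put $\s:=|x|_B\ge|x|_A$. If $\s>0$, then $|Z\cdot x|\ge\s$ with probability greater than $0.3$. By Chebyshev's inequality, $|W\cdot x|\ge\s/2$ with probability at most $0.04$. In all cases, therefore,
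\begin{equation}\tag{2.1}\operatorname{Prob}(|Y\cdot x|\ge\s/2)\ge\tfrac14.\end{equation}

Next we pass to zeros and ones. Let $s$ be uniform on $[-1,1]$ and independent of $Y$, and put
$$p_k:=\frac12+\frac{sY_k}{4K}\in[\tfrac14,\tfrac34].$$
Given $p=(p_k)$, choose independent $\om_k\in\{0,1\}$ with means $p_k$. Let $P$ be the law of $\om$. It has full support and atoms at most $\frac34$, and
$$\widehat P(x)=\E\prod_{k\in I}(1-p_k+p_ke^{2\pi ix_k}).$$

Put $u:=\sum_{k\in I}x_k^2$ and $\theta:=1-|\widehat P(x)|$. The $k$-th factor has squared modulus $1-4p_k(1-p_k)\sin^2\pi x_k\le1-3x_k^2$. Hence
\begin{equation}\tag{2.2}\theta\ge1-e^{-3u/2}\ge\tfrac12\min(1,u).\end{equation}
By Taylor's formula, this factor differs from $e^{2\pi ip_kx_k}$ by at most $2\pi^2p_k(1-p_k)x_k^2\le5x_k^2$. So $|\widehat P(x)-\E e^{2\pi ip\cdot x}|\le5u$.

Integrating in $s$, we obtain
$$|\E e^{2\pi ip\cdot x}|\le\E\Big|\frac{\sin\zeta}\zeta\Big|,\qquad\zeta:=\frac{\pi\,Y\cdot x}{2K}.$$
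Now $1-|\sin\zeta/\zeta|$ is bounded below by a positive multiple of $\min(1,\zeta^2)$. By (2.1), for an absolute $c_1>0$,
\begin{equation}\tag{2.3}\theta\ge c_1\min(1,\s^2)-5u.\end{equation}
If $u\ge1$, then (2.2) suffices. Otherwise $u\le2\theta$, and (2.3) gives $c_1\min(1,\s^2)\le11\theta$. The lemma follows.\qed

\subsection*{Comparison of the groups}
The following description of the eigenvalues is of a familiar kind (cf.\ [AN] and [HMP]).

\proclaim{Lemma 2.2} For a block measure $P=\prod_jP_j$,
$$e(\mathfrak T_P)=\Big\{t\in\T:\ \sum_j\big(1-|\widehat P_j(x(t))|\big)<\infty\Big\}.$$
\endproclaim
\demo{Proof} Put $\pi_j:=\widehat P_j(x(t))$ and $\Phi_j(\om):=\prod_{k\le\max I_j}\chi_{\om_kb_k}(t)$. The equation $f\circ\tau=e^{2\pi it\varphi}f$ holds a.e.\ if and only if, for every $j$, the function $f/\Phi_j$ does not depend (mod $P$) on the first $j$ blocks.

For such an $f\ne0$, the conditional expectation of $f$ given these blocks is $c_j\Phi_j$, where $c_j$ is constant and $c_{j-1}=\pi_jc_j$. By martingale convergence, $|c_j|\to\|f\|_2>0$. So $\prod_{j>J}|\pi_j|>0$ for large $J$, and the series converges.

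Conversely, suppose the series converges. Choose $\theta_j$ with $|\theta_j|=1$ and $\theta_j\pi_j=|\pi_j|$, and put $f_j:=\theta_1\cdots\theta_j\Phi_j$. Then
$$\|f_l-f_j\|_2^2=2-2\prod_{j<i\le l}|\pi_i|\qquad(j<l).$$
So $f_j$ converges in $L^2(P)$, and the limit is a unimodular solution.\qed

\proclaim{Proposition 2.3} Each group $G_A(b)$ contains a group $e(\mathfrak T_P)$, and each group $e(\mathfrak T_P)$ contains a group $G_A(b)$.
\endproclaim
\demo{Proof} Given $A$, scale it so that its diagonal entries are at most $1$, and apply Lemma 2.1 to each $A_j$. The product $P$ of the resulting probabilities is a block measure. By Lemma 2.2, $e(\mathfrak T_P)\subset G_A(b)$.

Given $P$, put $(A_j)_{kl}:=\int\om_k\om_l\,dP_j$. Then
$$1-|\widehat P_j(x)|\le\int(1-\cos2\pi\om\cdot x)\,dP_j\le2\pi^2|x|_{A_j}^2,$$
whence $G_A(b)\subset e(\mathfrak T_P)$.\qed

\demo{Proof of Theorem 1} Proposition 2.3 gives (b) $\iff$ (c).

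For (a) $\Rightarrow$ (b) we use the averaging argument of \S2 of [G]. Put $m:=\min I_J$. The function $\prod_{j=J}^{J'}\widehat P_j(x(t))$ is a convex combination of characters $\chi_{b(F)}(t)$ with $F\subset[m,\infty)$. Integrating and letting $J'\to\infty$ gives
$$\int\prod_{j\ge J}|\widehat P_j(x(t))|\,d\mu(t)\ge1-\tfrac12D_m(\mu)^2.$$
The integrand is at most $1$, and it vanishes off $e(\mathfrak T_P)$ by Lemma 2.2. Now let $J\to\infty$.

For (c) $\Rightarrow$ (a), suppose that $\mu$ is not IP-Dirichlet. There are finite sets $F_1<F_2<\cdots$ with $\inf_j\|\chi_{b(F_j)}-1\|_{L^2(\mu)}>0$. Choose $A\in\A$ with $|x|_{A_j}=|\sum_{k\in F_j}x_k|$. Then $\chi_{b(F_j)}\to1$ pointwise on $G_A(b)$, so $\mu(G_A(b))<1$ by dominated convergence.\qed

\section*{\S3 Examples}

We need a standard Cantor set construction.

\proclaim{Lemma 3.1} Let $h$ be a gauge with $h(r)/r\to\infty$ as $r\to0$, and let $0<\eta_i\le\frac14$ for $i\ge1$. Suppose that real numbers $\beta_1,\beta_2,\dots$ are chosen in turn, each sufficiently large in terms of $h$, the sequence $(\eta_i)$ and its predecessors. Then
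$$E:=\{t\in[0,1]:\ \|\beta_it\|\le\eta_i\ \ \forall\ i\}\quad\text{satisfies}\quad\mathcal H^h(E)>0.$$
\endproclaim
\demo{Proof} Put $\ell_0:=1$, $\ell_i:=2\eta_i/\beta_i$ and $W_i:=(\eta_1\cdots\eta_i)^{-1}$. We require that $\beta_i\ell_{i-1}\ge4$, and that $W_{i+1}r\le h(r)$ for $r\le\ell_i$.

The interval of level $0$ is $[0,1]$. Those of level $i$ are the intervals $[(k-\eta_i)/\beta_i,(k+\eta_i)/\beta_i]$, $k\in\Z$, contained in one of level $i-1$. Each interval of level $i-1$ contains at least $\beta_i\ell_{i-1}/2$ of them. Dividing mass equally at each step gives a probability $\nu$ on $E$ for which intervals of level $i$ have mass at most $W_i\ell_i$.

If $i\ge1$ and $\ell_{i+1}\le|J|<\ell_i$, then the interval $J$ meets at most $3|J|/\ell_{i+1}$ intervals of level $i+1$. Thus $\nu(J)\le3W_{i+1}|J|\le3h(|J|)$, which implies $\mathcal H^h(E)>0$.\qed

\subsection*{Super-lacunary sequences}
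The next construction uses two layers of the recursion of Erd\H os and Taylor [ET].

\demo{Proof of Proposition 4} Put $a_n:=\lceil\lambda_n\rceil$. Choose $n_0\in\{2,3\}$ so that $\sum_{n\in\mathcal N}a_n^{-2}=\infty$, where $\mathcal N:=\{n_0,n_0+2,\dots\}$. Cut $\mathcal N$ into successive finite pieces $\{m_j\}\cup U_j$, with $m_j<\min U_j$, so that
$$c_j:=\max(a_{m_j},2^j)\ \le\ S_j:=\sum_{n\in U_j}a_n^{-2}\ \le\ c_j+1.$$
Choose the terms before $b_{n_0}$ with the required growth. The terms $b_n$ with $n\in\mathcal N$ are free, and will be taken very large. Define the others by
$$b_{m_j+1}:=c_jb_{m_j}+1,\qquad b_{n+1}:=a_nb_n+b_{m_j}\quad(n\in U_j).$$

{\it The group $G_2(b)$ is large.} Put $z_{m_j}:=-1/c_j$ and $z_n:=1/(c_ja_n)$ for $n\in U_j$. Then $\sum_{n\in\mathcal N}z_n^2=\sum_j(1+S_j)/c_j^2<\infty$. Fix $\eta_n\in(0,\frac14]$ so small that
$$\sum_j\Big((c_j+|U_j|)\eta_{m_j}+\sum_{n\in U_j}a_n\eta_n\Big)<\infty.$$
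By Lemma 3.1 we can choose the free terms so that $b_{n+1}>\lambda_nb_n$ for all $n$, and so that
$$E:=\{t\in[0,1]:\ \|(b_n-z_n)t\|\le\eta_n\ \ \forall\ n\in\mathcal N\}$$
has positive $\mathcal H^h$ measure. For $t\in E$ and $n\in\mathcal N$, put $e_n:=\<(b_n-z_n)t\>$. Modulo $1$,
$$b_nt\equiv z_nt+e_n,\qquad b_{m_j+1}t\equiv c_je_{m_j},\qquad b_{n+1}t\equiv a_ne_n+e_{m_j}\quad(n\in U_j).$$
Hence $E\subset G_2(b)$.

{\it Some $G_A(b)$ is trivial.} Take $A\in\A$ with rank one blocks given by
$$|x|_{A_j}=\Big|\sum_{n\in U_j}\Big(\frac{x_n}{a_n}-\frac{x_{n+1}}{a_n^2}\Big)\Big|.$$
Let $t\in G_A(b)$ and write $x=x(t)$. Take $j$ so large that $|x_k|\le\frac14$ for $k\ge m_j$. For $n\in U_j$, the number
$$d_n:=a_nx_n+x_{m_j}-x_{n+1}$$
is an integer, and $|d_n|\le a_n|x_n|+\frac12$. If $d_n\ne0$, this gives $|d_n|\le2a_n|x_n|$. So in all cases $|d_n|\le d_n^2\le4a_n^2x_n^2$. Dividing the definition of $d_n$ by $a_n^2$ and summing, we get
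$$S_j|x_{m_j}|\le|x|_{A_j}+4\sum_{n\in U_j}x_n^2\xrightarrow[j\to\infty]{}0.$$
Since $1=b_{m_j+1}-c_jb_{m_j}$, it follows that $\|t\|\le|x_{m_j+1}|+S_j|x_{m_j}|\to0$.

Thus $G_A(b)=\{0\}$. By Theorem 1, the only IP-Dirichlet probability is $\d_0$, so only the identity is IP-rigid along $b$.\qed

\subsection*{Sequence spaces}
\demo{Proof of Proposition 5} Take $z\in X\setminus\ell^1$. Replacing $z$ by $-z$ if necessary, assume that its positive terms have infinite sum.

Since $z_k\to0$, we can choose finite sets $F_j$, with $k_j:=1+\max F_j<\min F_{j+1}$, such that
$$|z_k|\le2^{-j-1}\ \ (k\ge\min F_j),\qquad1\le\sum_{k\in F_j}z_k\le1+2^{-j-1}.$$
In particular $|F_j|\ge4$. Put $b_{k_j}:=b(F_j)-1$, which exceeds the preceding term. All other terms are free. By Lemma 3.1, we may choose them so that
$$E:=\{t\in[0,1]:\ \|(b_k-z_k)t\|\le2^{-k-1}\text{ for all free }k\}$$
has positive $\mathcal H^h$ measure.

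For $t\in E$, we have $\|b_{k_j}t\|\le2^{-j-1}+\sum_{k\in F_j}2^{-k-1}$. Both this and $|z_{k_j}|$ are summable in $j$. Hence $x(t)\in tz+\ell^1\subset X$.

If $\mu$ is IP-Dirichlet along $b$, then $\chi_1=\chi_{b(F_j)}\overline{\chi_{b_{k_j}}}\to1$ in $L^2(\mu)$. So $\mu$ is carried by $\{0\}$, as required.

For the last assertion, let $\A_0\subset\A$ be countable. Let $X$ consist of those $x\in\ell^2$ with $\sum_j|x|_{A_j}^2<\infty$ for all $A\in\A_0$. If $z_k=\pm1/k$ with independent fair signs, then
$$\E\sum_j|z|_{A_j}^2=\sum_kA_{kk}/k^2<\infty.$$
So $z\in X\setminus\ell^1$ almost surely, and the first assertion applies.\qed

\subsection*{Sums over disjoint sets}
For $d\ge1$, put $\Gamma_d:=\{-1,0,1\}^d$.

\proclaim{Lemma 3.2} For each $\eta>0$ there is $d$ with the following property. Let $Y$ be a nonempty finite set, let $u:Y\to\Gamma_d$ take each value equally often, and let $\theta_1,\dots,\theta_d\in[0,1]$. Given disjoint sets $F_l\subset Y$, define $w_1,\dots,w_d\in\ell^2$ by
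$$w_i(l):=\frac{\sqrt d}{|Y|}\sum_{k\in F_l}\theta_iu_i(k).$$
Then $\|w_i-w_{i'}\|_2\le\eta$ for some $i\ne i'$.
\endproclaim
\demo{Proof} Give $Y$ the uniform probability, and put $p_l:=|F_l|/|Y|$. The $u_i$ are independent and symmetric, so $\E(\sum_ic_i\theta_iu_i)^4\le3$ for every unit vector $c$. By H\"older's inequality and duality,
$$\frac1d\sum_iw_i(l)^2\le2p_l^{3/2}.$$

Define $\gamma$ by $8\sqrt\gamma=\eta^2/16$. Write $w_i=w_i'+w_i''$, where $w_i'$ is the restriction to those $l$ with $p_l>\gamma$. There are at most $1/\gamma$ such $l$. The averages over $i$ of $\|w_i'\|_2^2$ and $\|w_i''\|_2^2$ are at most $2$ and $2\sqrt\gamma$ respectively. So at least $d/2$ indices satisfy $\|w_i'\|_2\le3$ and $\|w_i''\|_2\le\eta/4$.

If $d$ is large in terms of $\eta$, the pigeonhole principle in a ball of dimension at most $1/\gamma$ gives two of these indices with $\|w_i'-w_{i'}'\|_2\le\eta/2$.\qed

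\demo{Proof of Proposition 6} We build $b$ in stages, together with integers $1=Q_1\,|\,Q_2\,|\cdots$.

At stage $j$, let $M$ be the sum of the terms already chosen, and take $d$ from Lemma 3.2 with $\eta=2^{-j}$. Take a multiple $L$ of $3^d$ so large that $R:=L/\sqrt d$ satisfies
$$R\ge4,\qquad2(\sqrt L+M)/R\le2^{-j},$$
and $(R,2R)$ contains distinct primes $R_1,\dots,R_d$. Put $Q_{j+1}:=Q_jR_1\cdots R_d$.

Let $Y_j$ consist of the next $L$ indices, and let $u:Y_j\to\Gamma_d$ take each value equally often. By the Chinese remainder theorem, we can continue $b$ increasingly with
$$b_k=Q_j\gamma_k,\qquad\gamma_k\equiv u_i(k)\bmod R_i\qquad(k\in Y_j,\ 1\le i\le d).$$
End the stage with $N_j:=(4^jb(Y_j))^2$ pairs of consecutive multiples of $Q_{j+1}$, in increasing order.

{\it The groups are uncountable.} Given $(F_l)$, define the subadditive, lower semicontinuous function
$$\rho(t):=\Big(\sum_l\|b(F_l)t\|^2\Big)^{1/2}+\Big(\sum_k\|b_kt\|^2\Big)^{1/2}.$$
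At stage $j$, apply Lemma 3.2 to the sets $F_l\cap Y_j$, with $\theta_i:=R/R_i$. For the resulting $i\ne i'$, put
$$t_j:=\frac1{Q_j}\Big(\frac1{R_i}-\frac1{R_{i'}}\Big).$$
Then $b_kt_j\in\Z$ for $k>\max Y_j$, and $\sum_{k<\min Y_j}\|b_kt_j\|\le M/R$. For $k\in Y_j$,
$$b_kt_j\equiv\big(\theta_iu_i(k)-\theta_{i'}u_{i'}(k)\big)/R\mod1.$$
Consequently
$$\rho(t_j)\le\|w_i-w_{i'}\|_2+2(\sqrt L+M)/R\le2^{1-j}.$$
Also $1/Q_{j+1}\le|t_j|\le1/(4Q_j)$, so $|t_{j+1}|\le|t_j|/4$. The sums $\sum_j\xi_jt_j$, $\xi\in\{0,1\}^\N$, are therefore distinct points of $\T$ at which $\rho$ is finite.

{\it The sequence is not in $\IPRWM$.} Let $A$ have blocks
$$(A_j)_{kk'}:=u(k)\cdot u(k')/d\qquad(k,k'\in Y_j).$$
By Theorem 1 and (0.1), it suffices to show that each $t\in G_A(b)$ is rational.

For large $j$, the pairs ending stage $j$ give $N_j\|Q_{j+1}t\|^2\le1$. Hence there is $s_j\in Q_{j+1}^{-1}\Z$ with
\begin{equation}\tag{3.1}\|t-s_j\|\le\frac{4^{-j}}{b(Y_j)Q_{j+1}}.\end{equation}
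Thus, for large $j$, we have $\|b_ks_j\|\le\frac18$ on $Y_j$ and
$$|x(s_j)|_{A_j}\le|x(t)|_{A_j}+4^{-j}<\tfrac13.$$

Write $Q_js_j\equiv\sum_iy_i$ mod $1$, with $y_i\in R_i^{-1}\Z$ and $|y_i|\le\frac12$. Then $b_ks_j\equiv u(k)\cdot y$ on $Y_j$, so $\|v\cdot y\|\le\frac18$ for all $v\in\Gamma_d$. Induction on the number of nonzero coordinates of $v$ improves this to $|v\cdot y|\le\frac18$. Therefore $x_k(s_j)=u(k)\cdot y$ on $Y_j$, and
$$|x(s_j)|_{A_j}=\frac1{\sqrt d}\Big|\sum_{k\in Y_j}(u(k)\cdot y)u(k)\Big|=\tfrac23R|y|.$$
A nonzero $y$ has $|y|\ge1/(2R)$, so $y=0$. This means that $s_j\in Q_j^{-1}\Z$.

By (3.1), $\|s_j-s_{j-1}\|<1/Q_j$. Hence $s_j=s_{j-1}$ in $\T$ for all large $j$, and $t$ is rational.\qed

\section*{\S4 Proof of Theorem 2}

Proposition 2.3 gives (b) $\iff$ (c). Theorem 1 and (0.1) give (a) $\Rightarrow$ (c).

The map $t\mapsto gt$ is a finite covering of $\T$, and $G_A(b)$ is the preimage of $G_A(b/g)$. A probability is continuous and IP-Dirichlet along $b$ exactly when its image is continuous and IP-Dirichlet along $b/g$. So for the remaining implications we may assume that $g=1$.

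\demo{Proof of (c) $\Rightarrow$ (d)} Suppose that (d) fails for some $\e>0$. Taking Gram matrices, we find for each $\d>0$ a finite positive semidefinite matrix $B$, with diagonal entries at most $1$, such that
\begin{equation}\tag{4.1}|x(t)|_B\ge\e\quad\text{whenever}\quad\|t\|\ge\d.\end{equation}
We assemble these matrices into a single member of $\A$.

Put $m_1:=1$, $m_2:=2$ and $\d_1:=\frac12$. For $j\ge1$, once $m_{j+1}$ and $\d_j$ are known, put
$$\d_{j+1}:=\min\Big(\frac{\d_j}2,\ \frac\e{2\sum_{k<m_{j+1}}b_k}\Big).$$
Choose $B_j$ satisfying (4.1) for $\d=\d_{j+1}$. Padding with zeros, regard it as indexed by $[1,m_{j+2})$ for some $m_{j+2}>m_{j+1}$.

Let $I_j:=[m_j,m_{j+1})$, and let $A_j$ be the sum of the principal submatrices of $B_j$ and $B_{j-1}$ on $I_j$, where $B_0:=0$. Then $A:=\bigoplus_jA_j$ belongs to $\A$, and its diagonal entries are at most $2$. We claim that
\begin{equation}\tag{4.2}\sup_j|x(t)|_{A_j}\ge\e/4\qquad\forall\ t\ne0.\end{equation}
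Indeed, choose $j$ with $\d_{j+1}\le\|t\|\le\d_j$. Then $\sum_{k<m_j}|x_k(t)|\le\e/2$. Splitting $x(t)$ over $[1,m_j)$, $I_j$ and $I_{j+1}$ gives
$$\e\le|x(t)|_{B_j}\le\e/2+|x(t)|_{A_j}+|x(t)|_{A_{j+1}},$$
which proves (4.2).

The group $G_A(b)$ is covered by the sets
$$Z_N:=\{t:\ \|b_kt\|<\tfrac14\ \ \forall\ k\ge m_N,\quad|x(t)|_{A_j}<\e/8\ \ \forall\ j\ge N\}.$$
Let $s,t\in Z_N$ be distinct. For $k\ge m_N$ we have $x_k(s-t)=x_k(s)-x_k(t)$. Thus, for $j\ge N$,
$$|x(s-t)|_{A_j}\le|x(s)|_{A_j}+|x(t)|_{A_j}<\e/4,$$
and the middle expression tends to zero if $s,t\in G_A(b)$. For such $s,t$, (4.2) therefore yields $j<N$ with
$$\e/4\le|x(s-t)|_{A_j}\le2\|s-t\|\sum_{k<m_N}b_k.$$
So $Z_N\cap G_A(b)$ is uniformly separated, and hence finite. Thus $G_A(b)$ is countable, and (c) fails.\qed

\demo{Proof of (d) $\Rightarrow$ (e)} Since
$$|\widehat\mu(n)-1|\le\|\chi_n-1\|_{L^2(\mu)}\le(2|\widehat\mu(n)-1|)^{1/2},$$
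condition (e) is equivalent to
\begin{equation}\tag{4.3}\inf\{D_1(\mu):\ \mu\in\PT,\ \mu(\{0\})=0\}=0.\end{equation}

Given $\e>0$, take $\d$ from (d), and let $\K$ be the set of probabilities carried by $\{t:\|t\|\ge\d\}$. Suppose that $D_1>2\pi\e$ on $\K$. Lemma 1.2, evaluated at point masses, gives $B$ with $|x(t)|_B>\e$ whenever $\|t\|\ge\d$.

Raising the diagonal entries of $B$ to $1$ preserves this inequality and produces the Gram matrix of a family of unit vectors. This contradicts (d). So $D_1(\mu)\le2\pi\e$ for some $\mu\in\K$, and (4.3) follows.\qed

\demo{Proof of (e) $\Rightarrow$ (a)} We first find a continuous $\mu$ with $D_1(\mu)\le1$. Its existence is a case of a theorem of Badea and Grivaux on generating non-Kazhdan sets ([BG], see also \S1.1 of [BGM]). Here is a short construction.

Write $1=\sum_{k\le n}c_kb_k$ with $c_k\in\Z$. Then
$$\|\chi_1-1\|_{L^2(\nu)}\le D_1(\nu)\sum_k|c_k|\qquad(\nu\in\PT).$$
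Fix $\eta>0$. If $\nu(\{0\})=0$ and $D_1(\nu)$ is small enough, it follows that $\nu(\{\d\le\|t\|\le\eta\})>\frac12$ for some $\d>0$. Conditioning on this set multiplies $D_1$ by at most $\sqrt2$.

Starting from $\d_0:=1$ and using (4.3), we obtain inductively numbers $\d_j>0$ and probabilities $\nu_j$ with
$$\nu_j(\{\d_j\le\|t\|\le\d_{j-1}/4\})=1,\qquad D_1(\nu_j)\le2^{-j}.$$
Let $X_j\in[-\frac14,\frac14]$ have law $\nu_j$, and let $\xi_j$ be uniform on $\{0,1\}$, all these variables being independent. Let $\mu$ be the law of $\sum_{j\ge1}\xi_jX_j$ mod $1$.

We have $\sum_j|X_j|\le\frac13$ and $\sum_{i>j}|X_i|\le\d_j/3<|X_j|$. For fixed $(X_j)$, distinct sequences $\xi$ therefore give distinct points of $\T$. Hence $\mu$ is continuous. By Minkowski's inequality, $D_1(\mu)\le\sum_jD_1(\nu_j)\le1$.

Lemma 1.1 now gives $E$ with $\mu(E)\ge\frac12$ and $\mu|_E$ IP-Dirichlet along $b$. By (0.1), $b\in\IPRWM$.\qed

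\demo{Completion of the proof} Suppose that the conditions fail, so that some $G_A(b)$ is countable. If it differs from $G_1(b)$, list $G_A(b)\setminus G_1(b)$ as $t_1,t_2,\dots$, with each point repeated infinitely often.

Merge consecutive blocks of $A$ into finite intervals $I_j'$ with $\sum_{k\in I_j'}|x_k(t_j)|\ge1$. On $I_j'$, add to $A$ the matrix $(\s_k\s_l)$, where $\s_k:=\operatorname{sign}x_k(t_j)$. For the resulting $A'\in\A$, the group $G_{A'}(b)$ is contained in $G_A(b)$ and contains no $t_j$. Hence $G_{A'}(b)=G_1(b)$.\qed

\section*{\S5 The thickness of IP-Dirichlet measures}

We use Frostman's theorem: a compact set $C\subset\T$ has $\mathcal H^h(C)>0$ if and only if it carries an $h$-measure (Chapter II of [C]). We also use the elementary fact that a Borel set of positive measure for some $h$-measure has positive $\mathcal H^h$ measure.

\proclaim{Lemma 5.1} Let $\K_1\subset\K_2\subset\cdots\subset\PT$ be convex and weak$^*$ compact. Suppose that no member of $\bigcup_j\K_j$ has a nonzero restriction which is IP-Dirichlet along $b$. Then some $G_A(b)$ is covered by countably many compact sets, none of which carries a member of $\bigcup_j\K_j$.
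\endproclaim
\demo{Proof} By Lemma 1.1, $D_m(\mu)>1$ for all $m$ and all $\mu\in\bigcup_j\K_j$. Repeated use of Lemma 1.2 gives $A=\bigoplus_jA_j\in\A$ with
$$\int|x(t)|_{A_j}^2\,d\mu>\frac1{4\pi^2}\qquad\forall\ \mu\in\K_j.$$
The sets
$$C_N:=\Big\{t:\ \|b_kt\|\le\tfrac14\ \ \forall\ k\ge\min I_N,\quad\sum_{j\ge N}|x(t)|_{A_j}^2\le1\Big\}$$
are compact and cover $G_A(b)$. If $\mu\in\K_i$, then $\mu\in\K_j$ for all $j\ge i$. Hence $\int\sum_{j\ge N}|x(t)|_{A_j}^2\,d\mu=\infty$, and $\mu$ is not carried by $C_N$.\qed

\demo{Proof of Theorem 3} By Theorem 1, an IP-Dirichlet $h$-measure is carried by every $G_A(b)$. So all these groups then have positive $\mathcal H^h$ measure. In particular, $\Hdim G_A(b)\ge\Delta(b)$ for every $A$.

Suppose that no $h$-measure is IP-Dirichlet, and put
$$\K_j:=\{\mu\in\PT:\ \mu(J)\le jh(|J|)\text{ for all open arcs }J\}.$$
These sets are convex, compact and increasing. A normalized restriction of an $h$-measure is again an $h$-measure, so Lemma 5.1 applies. By Frostman's theorem the covering sets are $\mathcal H^h$-null, and hence so is $G_A(b)$.

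For the dimension formula, use instead the sets $\K_j$ defined by
$$\mu(J)\le j|J|^{\Delta(b)+1/j}\quad\text{for all open arcs }J.$$
Lemma 5.1 applies by the definition of $\Delta(b)$. The union of the $\K_j$ contains every $r^\alpha$-measure with $\alpha>\Delta(b)$. By Frostman's theorem, each covering set has dimension at most $\Delta(b)$. Hence $\Hdim G_A(b)=\Delta(b)$ for the matrix $A$ given by the lemma.\qed

\end{document}
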